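\documentclass[12pt]{amsart}
\usepackage{fullpage,mathtools,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}
\begin{document}
\title{A converse theorem with as many poles as zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a converse theorem for $\GL_n$ over a number field in which every
twisted $L$-function may have infinitely many poles, provided that they lie
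among the zeros of the corresponding twist of one fixed cusp form on $\GL_n$.
In place of holomorphy we assume a bound on the Satake parameters and two
Rankin--Selberg conditions at $s=1$.
\end{abstract}
\maketitle

\section{Introduction}
The converse theorems of Weil \cite{weil} and of Jacquet and Langlands
\cite{JL} ask three things of the twists of an Euler product: a functional
equation, a formula for its root number, and holomorphy. For Artin
$L$-functions the first follows from Brauer's induction theorem, and the
second from the work of Langlands and Deligne \cite{deligne}. In degree $2$
the second can also be dispensed with. This was shown by Booker
\cite{booker} over $\Q$, and by Agarwal and Krishnamurthy \cite{AK} over
global fields, subject to a compatibility with unramified twists. That
leaves holomorphy. Brauer's theorem presents an Artin $L$-function as a
quotient, and so tells us only that its poles lie among the zeros of
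another $L$-function.

Several converse theorems for $\GL_2$ tolerate poles
\cite{weissauer,booker-artin,bk1,bk2,bk3}. As far as we know, each of them
still needs the untwisted $L$-function, or all of its unramified twists, to
be holomorphic off a very thin set. A quotient, on the other hand, may have
on the order of $T\log T$ poles up to height $T$ in every twist. Such poles
cannot simply be ignored. Let $\sigma$ come from a holomorphic cuspidal
eigenform of level $1$, with Satake parameters $\alpha_p^{\pm1}$, and let
$\Pi$ have parameters $\alpha_p^{\pm3}$. With the appropriate gamma factor,
\begin{equation}\label{eq:example}
\Lambda(s,\Pi\otimes\chi)=
\frac{\Lambda(s,\Sym^3\sigma\otimes\chi)}{\Lambda(s,\sigma\otimes\chi)}
\end{equation}
for every Dirichlet character $\chi$. The numerator is entire \cite{KS} and
the quotient has the expected functional equation. Yet $\Pi$ is not
automorphic, since $L(s,\Pi\times\sigma)$ vanishes at $s=1$.

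We show that when the denominator is a cusp form of the same degree, as it
is here, the obstruction to automorphy can always be seen at $s=1$. The
result holds in every rank and over every number field.

Let $F$ be a number field with ad\`ele ring $\A$, write $q_v$ for the norm
of a finite place $v$, and let $n\ge2$. Fix a finite set $S$ of finite
places, possibly empty, and for each $v\in S$ a supercuspidal
representation $\tau_v^0$ of $\GL_{n-1}(F_v)$ (any character, if $n=2$).
Let $\cT$ be the set of unitary cuspidal automorphic representations $\tau$
of $\GL_{n-1}(\A)$ such that $\tau_v$ is an unramified twist of $\tau_v^0$
for each $v\in S$.

\begin{theorem}\label{thm1}
Let $\Pi=\bigotimes_v\Pi_v$ be an irreducible admissible representation of
$\GL_n(\A)$ whose local components are unitary and generic and whose
central character is trivial on $F^\times$. At the unramified places, let
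$A_v$ be its Satake parameter and put $\lambda_v=\tr A_v$. Let $\sigma$ be a
unitary cuspidal automorphic representation of $\GL_n(\A)$. Assume the
following.
\begin{itemize}
\item[(i)] For some $\theta<\frac14$, the eigenvalues of each $A_v$ have
absolute value at most $q_v^\theta$, and
$$
\sum_{q_v\le x}\frac{|\lambda_v|^2}{q_v}=\log\log x+O(1).
$$
\item[(ii)] The partial Euler product for $L(s,\Pi\times\wt\sigma)$, which
converges for $s>1$ by \emph{(i)}, does not tend to $0$ as $s\to1^+$.
\item[(iii)] For every $\tau\in\cT$, the product
$\Lambda(s,\Pi\times\tau)\Lambda(s,\sigma\times\tau)$ of complete
$L$-functions extends to an entire function of finite order, and the
resulting meromorphic continuation of $\Lambda(s,\Pi\times\tau)$ satisfies
\begin{equation}\label{eq:fe}
\Lambda(s,\Pi\times\tau)=\epsilon(s,\Pi\times\tau)
\Lambda(1-s,\wt\Pi\times\wt\tau).
\end{equation}
\end{itemize}
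Then there is a cuspidal automorphic representation $\pi$ of $\GL_n(\A)$
such that $\pi_v\cong\Pi_v$ for all but finitely many $v$.
\end{theorem}

Hypothesis (i) consists of a weak Ramanujan bound and Selberg's
normalization of a primitive $L$-function. Hypothesis (ii) is necessary for
the conclusion, by Shahidi's nonvanishing theorem. The example
\eqref{eq:example} shows that the two cannot both be omitted.

There is another way to read the theorem. For $\GL_N$ with $N\ge3$, Cogdell
and Piatetski-Shapiro \cite{cps1,cps2} proved that twists of rank up to
$N-2$ detect automorphy, and a conjecture of Jacquet \cite[\S8]{cps2}
asserts that rank up to $\lfloor N/2\rfloor$ is enough. For representations
with a cuspidal summand of half the degree, we go below Jacquet's bound.

\begin{theorem}\label{thm2}
Let $\Pi$ and $\sigma$ be as in Theorem~\ref{thm1}, satisfying \emph{(i)}
and \emph{(ii)}, and let $\Pi'=\Pi\boxplus\sigma$, a representation of
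$\GL_{2n}(\A)$. If $\Lambda(s,\Pi'\times\tau)$ is entire of finite order and
satisfies the standard functional equation for every $\tau\in\cT$, then
$\Pi'$ agrees with an automorphic representation at all but finitely many
places.
\end{theorem}

This is immediate from Theorem~\ref{thm1} and the functional equation of
$\Lambda(s,\sigma\times\tau)$. For $n=2$ it gives a case of the converse
theorem for $\GL_4$ with character twists only, also conjectured in
\cite[\S8]{cps2}.

For a pair of irreducible Artin representations, (i) and (ii) are classical,
and so are the functional equations of the twists by id\`ele class
characters. The twists are quotients of entire functions of finite order.
We therefore obtain:

\begin{corollary}\label{cor}
Let $\rho$ and $\rho'$ be irreducible $2$-dimensional Artin representations
over $F$, with $\rho'$ automorphic. If
$\Lambda(s,(\rho\oplus\rho')\otimes\chi)$ is entire for every id\`ele class
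character $\chi$, then $\rho$ corresponds to a cusp form on $\GL_2(\A)$ at
all but finitely many places.
\end{corollary}

Some comments on the scope of these results are in order.
\begin{enumerate}
\item They fall short of Artin's conjecture. For an icosahedral $\rho$,
induction from a cyclic subgroup of order $10$ in $\SL_2(\mathbb{F}_5)$
produces a denominator of degree $10$, which is not known to be
automorphic. Our proof needs the denominator to be cuspidal of degree
exactly $n$, and we obtain no new unconditional case of the conjecture.
\item Only cuspidal twists of rank exactly $n-1$ are used. Any finite number
of them, together with their twists by $|\det|^{it}$, may be exempted from
(iii), since we can choose $S$ and $\tau_v^0$ to exclude them. In particular,
nothing is assumed about the continuation of $\Lambda(s,\Pi)$ itself.
\item The proof is unchanged if the right-hand side of \eqref{eq:fe} is
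multiplied by a nonzero constant independent of $\tau$. We do not know
whether the constant may depend on $\tau$, as it does in \cite{booker}.
\end{enumerate}

The classical proof attaches to $\Pi$ two functions $U$ and $V$, invariant
under opposite parabolic subgroups, and shows that $U=V$. Poles destroy this
identity. What survives is that $U-V$ is orthogonal, along $\GL_{n-1}$, to
suitable forms in $\sigma$, because their periods vanish at the poles. This
is enough to compare the Poincar\'e series of $U$ and $V$ after each has been
multiplied by an Eisenstein series and a form in $\sigma$. One side of the
comparison has a visible pole at $s=1$. The other side must then have a pole
as well, and its residue is the cusp form that we seek.

The idea of finding an automorphic form as such a residue is due to
Venkatesh \cite{venkatesh}, who applied it to entire twists on $\GL_2$; it
was developed further by Booker, Farmer and Lee \cite{BFL}. Evaluating the
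integral of a fourfold product in two ways is the mechanism behind spectral
reciprocity \cite{reznikov,MV}, and for $n=2$ our Lemma~\ref{lem:symmetry}
is a relative of the formula of Blomer, Li and Miller \cite{BLM}. To control
the residue without analytic continuation we adapt two tools from
multiplicative number theory: the dual Tur\'an--Kubilius inequality of
Elliott \cite{elliott} and the distance of Granville and Soundararajan
\cite{GS}.

\section{Lemmas}
Throughout this section, $\Pi$ and $\sigma$ satisfy the hypotheses of
Theorem~\ref{thm1}. Their central characters are denoted by $\omega$ and
$\omega_\sigma$. Enlarging $S$ only shrinks $\cT$, so we may assume that
$S\ne\emptyset$.

Let $G=\GL_n$, with center $Z$, upper unipotent subgroup $N$ and standard
maximal compact subgroup $K=\prod_vK_v$. Let $P$ be the parabolic subgroup
with last row $(0,\ldots,0,*)$, and embed $H=\GL_{n-1}$ in the upper left
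corner. Write $g^\iota={}^tg^{-1}$, so that $P\cap P^\iota=ZH$. Put
$[G]=Z(\A)G(F)\backslash G(\A)$ and
$\langle\Phi,\Psi\rangle=\int_{[G]}\Phi\overline{\Psi}$. Group elements and
Hecke operators act on functions by right translation. A superscript $T$ on
an $L$-function means that the factors at the places in $T$ are omitted.

Fix a nontrivial character $\psi$ of $F\backslash\A$, and use the same letter
for the standard character of $N(\A)$. We write $W_\Psi$ for the
$\psi$-Whittaker coefficient of a function $\Psi$. For $W$ in the
$\psi$-Whittaker model of $\Pi$, with smooth vectors at the archimedean
places, set
$$
U_W(g)=\sum_{\gamma\in(N\cap H)(F)\backslash H(F)}W(\gamma g).
$$
This series converges absolutely, it is left $P(F)$-invariant, and its
restriction to $H(\A)$ has moderate growth \cite[\S6]{cps1}. If $w_n$ is the
long Weyl element then $\wt W(g)=W(w_ng^\iota)$ lies in the
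$\overline\psi$-Whittaker model of $\wt\Pi$, and we put
$V_W(g)=U_{\wt W}(g^\iota)$. For an automorphic form $\varphi$ we write
$\wt\varphi(g)=\varphi(g^\iota)$.

Given a unitary id\`ele class character $\chi$, consider the $K$-finite
functions $f(g,s)$ such that
$$
f\!\left(\begin{pmatrix}h&*\\&d\end{pmatrix}g,s\right)
=\chi(d)\left|\frac{\det h}{d^{n-1}}\right|^sf(g,s).
$$
We call $f$ \emph{flat} if its restriction to $K$ is independent of $s$. A
\emph{$\chi$-section} is a finite linear combination of flat functions, with
coefficients that are entire in $s$. Let $f^\circ$ be the $1$-section that
equals $1$ on $K$; any section satisfies $|f|\ll f^\circ$ for $s\in[1,2]$.
For $s>1$ define
$$
E(g,s;f)=\sum_{\gamma\in P(F)\backslash G(F)}f(\gamma g,s),\qquad
\cP(g,s;W,f)=\sum_{\gamma\in P(F)\backslash G(F)}U_W(\gamma g)f(\gamma g,s).
$$
By the theory of the mirabolic Eisenstein series \cite[I, \S4]{JS},
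\begin{equation}\label{eq:laurent}
E(g,s;f)=\frac{r(f)}{s-1}+E^*(g,s;f),
\end{equation}
where $E^*$ is continuous and of moderate growth, uniformly for $s\in[1,2]$.
The constant $r(f)$ vanishes if $\chi\ne1$, and it is a fixed positive
multiple of $\int_Kf(k,1)\,dk$ if $\chi=1$. It does not change when $f$ is
translated.

\begin{lemma}\label{lem:meansquare}
Let $f$ be a $\chi$-section, and let $\Psi$ be a rapidly decreasing function
on $G(F)\backslash G(\A)$ with a unitary central character. Then for
$1<s\le2$,
\begin{equation}\label{eq:cs}
\int_{[G]}\sum_\gamma\bigl|U_W(\gamma g)f(\gamma g,s)\Psi(g)\bigr|\,dg
\ll_{W,f}\left(\frac1{s-1}\int_{[G]}E(g,s;f^\circ)|\Psi(g)|^2\,dg\right)^{1/2}.
\end{equation}
If the central character of $\Psi$ is $\omega\chi$ then
\begin{equation}\label{eq:unfold}
\langle\cP(\cdot,s;W,f),\Psi\rangle
=\int_{Z(\A)N(\A)\backslash G(\A)}W(g)\overline{W_\Psi(g)}f(g,s)\,dg.
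\end{equation}
\end{lemma}
\begin{proof}
Fix a unitary central character. Let $\cH_s$ be the Hilbert space of
functions $X$ on $G(\A)$ that have this central character and satisfy
$X(ug)=\psi(u)X(g)$ for $u\in N(\A)$, with
$$
\|X\|_s^2=\int_{Z(\A)N(\A)\backslash G(\A)}|X(g)|^2f^\circ(g,s)\,dg.
$$
Suppose first that $X$ has compact support modulo $Z(\A)N(\A)$, and define
$U_X$ by the same sum as $U_W$. Unfolding gives
$$
\int_{Z(\A)P(F)\backslash G(\A)}U_X\overline\Psi f^\circ\,dg=(X,W_\Psi)_s
$$
for any continuous left $P(F)$-invariant $\Psi$ with the given central
character. The Whittaker coefficient of $U_X$ is $X$, as one sees by
integrating over one column of $N$ at a time. Hence $X\mapsto U_X$ extends to
an isometry from $\cH_s$ into
$L^2(Z(\A)P(F)\backslash G(\A),f^\circ dg)$, with adjoint
$\Psi\mapsto W_\Psi$. For $G(F)$-invariant $\Psi$ this implies that
\begin{equation}\label{eq:bessel}
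\|W_\Psi\|_s^2\le\int_{[G]}E(g,s;f^\circ)|\Psi(g)|^2\,dg.
\end{equation}

We may assume that $W$ is a pure tensor. Then $\|W\|_s^2$ is the product of
$L^T(s,\Pi\times\wt\Pi)/\zeta_F^T(ns)$ with finitely many local integrals.
These converge for $s\ge1$, since each $\Pi_v$ is unitary and generic
\cite[I, \S\S1--3]{JS}. By (i),
\begin{equation}\label{eq:logL}
\log L^T(s,\Pi\times\wt\Pi)
=\sum_{v\notin T}\sum_{k\ge1}\frac{|\tr A_v^k|^2}{kq_v^{ks}}
=\log\frac1{s-1}+O(1);
\end{equation}
here the terms with $k\ge2$ have bounded sum because $\theta<\frac14$. Thus
$\|W\|_s^2\ll(s-1)^{-1}$. Now \eqref{eq:cs} follows from the Cauchy--Schwarz
inequality on $Z(\A)P(F)\backslash G(\A)$, and \eqref{eq:unfold} is the
adjointness relation for $X=Wf/f^\circ$.
\end{proof}

We do not know that $\cP$ has a meromorphic continuation, so we need a
substitute for its residue. By (ii), there is an ultrafilter on $(1,2]$
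converging to $1$ such that, writing $\Lim$ for the limit along it,
\begin{equation}\label{eq:ultra}
\Lim|L^T(s,\Pi\times\wt\sigma)|\in(0,\infty].
\end{equation}
By \eqref{eq:laurent} and \eqref{eq:cs}, the quantity
$(s-1)\langle\cP(\cdot,s;W,f),\Psi\rangle$ is bounded, and its limit is
$O(\|\Psi\|_2)$. Hence there is a unique square-integrable function $R(W,f)$,
with central character $\omega\chi$, such that
\begin{equation}\label{eq:R}
\langle R(W,f),\Psi\rangle=\Lim\,(s-1)\langle\cP(\cdot,s;W,f),\Psi\rangle
\end{equation}
for every rapidly decreasing $\Psi$. By \eqref{eq:cs} and dominated
convergence, we may replace $\Psi$ on the right by a family $\Psi_s$ that is
uniformly rapidly decreasing and tends pointwise to $\Psi$. We also have
$R(yW,yf)=yR(W,f)$ for any $y\in G(\A)$ with trivial archimedean component.

For a finite place $v$, let $T_v$ and $\Delta_v$ be the spherical Hecke
operators whose eigenvalues at the Satake parameter
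$\operatorname{diag}(\beta_1,\ldots,\beta_n)$ are, respectively,
$$
\sum_i\beta_i\quad\text{and}\quad\prod_{i\ne j}(\beta_i-q_v\beta_j).
$$
The second of these is nonzero on every generic unramified representation.

\begin{lemma}\label{lem:elliott}
Let $T$ be a finite set of places, containing the archimedean ones, outside
which $W$, $f$ and $\psi$ are unramified. Put $K^T=\prod_{v\notin T}K_v$ and
$R=R(W,f)$. Then, for every $K^T$-invariant square-integrable $\Psi$ with
central character $\omega\chi$,
$$
\sum_{v\notin T}\frac1{q_v}\Bigl|\langle R,T_v\Psi\rangle
-\overline{\lambda_v}\langle R,\Psi\rangle\Bigr|^2\ll_{W,f}\|\Psi\|_2^2.
$$
\end{lemma}
\begin{proof}
It is enough to bound the finite subsums uniformly, so by density we may take
$\Psi$ smooth and compactly supported on $[G]$. Put $X=Wf/f^\circ$.

Let $v\notin T$ and $q=q_v$. By the Iwasawa decomposition, the space of
$K^T$-invariant vectors in $\cH_s$ has a tensor factor $\cH_{s,v}$ consisting
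of the sequences $x(\mu)$, indexed by integer vectors
$\mu=(\mu_1\ge\cdots\ge\mu_n=0)$, with
$$
\|x\|^2=\sum_\mu|x(\mu)|^2q^{-s|\mu|},\qquad|\mu|=\mu_1+\cdots+\mu_n.
$$
Here $x(\mu)$ is the value at
$\operatorname{diag}(\varpi_v^{\mu_1},\ldots,\varpi_v^{\mu_n})$ divided by
the square root of the modulus character of the Borel subgroup. By Shintani's
formula \cite{shintani}, $X$ factors accordingly, and its component
$X_v(\mu)$ is the Schur polynomial $s_\mu(A_v)$. The Hecke operator acts by
$$
(T_vx)(\mu)=\sum_{i=1}^nx(\mu+e_i),
$$
where nondominant terms are omitted and $x(\mu+e_n)$ stands for
$(\omega\chi)_v(\varpi_v)\,x(\mu+e_n-(1,\ldots,1))$. Each of these $n$ terms
defines an operator of norm at most $q^{s/2}$.

Put $c_v=(X_v,T_vX_v)/(X_v,X_v)$. The term $\mu=0$ contributes
$\overline{\lambda_v}$ to the numerator and $1$ to the denominator. Bounding
the other terms by $|s_\mu(A_v)|\le(|\mu|+1)^{n^2}q^{\theta|\mu|}$, we find
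that
\begin{equation}\label{eq:cv}
c_v=\overline{\lambda_v}+O(q^{3\theta-1})=\overline{\lambda_v}+O(q^{-1/4}).
\end{equation}

The vector $Y_v=T_v^*X-c_vX$ is obtained from $X$ by replacing $X_v$ with a
vector orthogonal to it. Hence the $Y_v$ are pairwise orthogonal, and
$\|Y_v\|_s\le nq_v^{s/2}\|X\|_s$. By \eqref{eq:unfold},
$$
(Y_v,W_\Psi)_s=\langle\cP,T_v\Psi\rangle-c_v\langle\cP,\Psi\rangle,
\qquad\text{where }\cP=\cP(\cdot,s;W,f).
$$
Bessel's inequality therefore gives
$$
\sum_{v\notin T}q_v^{-s}
\bigl|\langle\cP,T_v\Psi\rangle-c_v\langle\cP,\Psi\rangle\bigr|^2
\le n^2\|X\|_s^2\|W_\Psi\|_s^2.
$$
By \eqref{eq:cv}, we may replace $c_v$ by $\overline{\lambda_v}$ at the cost
of a larger constant. Now restrict to a finite subsum, multiply by $(s-1)^2$
and apply $\Lim$. The right-hand side becomes $O(\|\Psi\|_2^2)$, by
\eqref{eq:laurent}, \eqref{eq:bessel} and the bound
$\|X\|_s^2\ll(s-1)^{-1}$.
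\end{proof}

\begin{lemma}\label{lem:residue}
There is at most one unitary cuspidal automorphic representation $\pi$ of
$G(\A)$ such that
\begin{equation}\label{eq:pretend}
\Lim\,(s-1)|L^T(s,\Pi\times\wt\pi)|>0
\end{equation}
for sufficiently large $T$. Moreover, if $W$, $f$ and $T$ are as in
Lemma~\ref{lem:elliott} and $v\notin T$, then $\Delta_vR(W,f)$ lies in the
Hilbert space of $\pi$. It is zero if no such $\pi$ exists.
\end{lemma}
\begin{proof}
Attach to $\Pi$ the vector
$x_\Pi=\bigl(\tr A_v^k/\sqrt{kq_v^{ks}}\bigr)_{v\notin T,\,k\ge1}$ in
$\ell^2$, and define $x_\pi$ in the same way. Then
$\log|L^T(s,\Pi\times\wt\pi)|=\Re(x_\Pi,x_\pi)$. By \eqref{eq:logL} and
\cite{JS}, both $\|x_\Pi\|^2$ and $\|x_\pi\|^2$ equal $\log\frac1{s-1}+O(1)$.
So \eqref{eq:pretend} implies that $\Lim\|x_\Pi-x_\pi\|<\infty$. If $\pi'$
also satisfies \eqref{eq:pretend} then $\Lim\|x_\pi-x_{\pi'}\|<\infty$, and
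hence $L^T(s,\pi\times\wt{\pi'})$ is unbounded near $s=1$. By \cite{JS} again,
$\pi'\cong\pi$.

For the second claim, note that $R=R(W,f)$ is $K^T$-invariant. By the
spectral decomposition \cite{MW1,MW2}, the $K^T$-invariant square-integrable
functions with central character $\omega\chi$ form the orthogonal sum of
three Hecke-stable parts:
\begin{itemize}
\item[(a)] the cuspidal spectrum;
\item[(b)] the continuous spectrum induced from unitary cuspidal
representations of proper Levi subgroups;
\item[(c)] the spectrum induced from discrete but noncuspidal representations
of Levi subgroups, including $G$ itself.
\end{itemize}
By \cite{MW1}, each Satake parameter at $v$ that occurs in (c) has two
eigenvalues with ratio $q_v$. Thus $\Delta_v$ annihilates (c).

If $\Psi$ is a $K$-finite vector in a cuspidal representation $\rho$, then
\eqref{eq:unfold} is a Rankin--Selberg integral, and it is
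$O(|L^T(s,\Pi\times\wt\rho)|)$ as $s\to1^+$. So the component of $R$ in (a)
lies in $\pi$.

It remains to show that $R$ is orthogonal to (b). That space is the closed
span of the wave packets $\Psi$ formed from the Eisenstein series for
$$
\rho_1|\det|^{it_1}\otimes\cdots\otimes\rho_m|\det|^{it_m}
$$
with a bounded, compactly supported weight. Here $m\ge2$, each $\rho_j$ is
unitary and cuspidal on $\GL_{n_j}$, and $t$ ranges over the hyperplane
$\sum n_jt_j=0$. For such a $\Psi$ there is a compactly supported
square-integrable function $u$ on the hyperplane such that, for all
$w\notin T$,
$$
\langle R,T_w\Psi\rangle=\sum_{j=1}^m\overline{\lambda_w(\rho_j)}\,
G_j(\log q_w),\qquad G_j(x)=\int u(t)e^{ixt_j}\,dt,
$$
where $\lambda_w(\rho_j)$ is the trace of the Satake parameter of $\rho_j$.
Each $t_j$ is a nonzero linear form on the hyperplane, so $G_j$ is the
Fourier transform of a compactly supported function in $L^2(\R)$. Therefore
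$G_j$ and $G_j'$ are square-integrable, which implies that
$\sum_{k\ge0}\max_{[k,k+1]}|G_j|^2<\infty$. By the Rankin--Selberg bound,
$$
\sum_{e^k\le q_w<e^{k+1}}\frac{|\lambda_w(\rho_j)|^2}{q_w}\ll_{\rho_j}1.
$$
Hence $\sum_wq_w^{-1}|\langle R,T_w\Psi\rangle|^2$ converges.
Lemma~\ref{lem:elliott} then shows that
$\sum_wq_w^{-1}|\lambda_w\langle R,\Psi\rangle|^2$ converges, and by (i) this
forces $\langle R,\Psi\rangle=0$.
\end{proof}

The three lemmas above apply equally to $\wt\Pi$ and $\overline\psi$, with the
same ultrafilter. Since $L^T(s,\wt\Pi\times\pi)$ is the complex conjugate of
$L^T(s,\Pi\times\wt\pi)$ for real $s$, the representation that
Lemma~\ref{lem:residue} attaches to $\wt\Pi$ is $\wt\pi$.

We now bring in hypothesis (iii). Call a smooth factorizable vector
$\varphi\in\sigma$ \emph{special} if, for each $v\in S$, the vector
$\overline{\varphi_v}$ lies in the summand of $\overline{\sigma_v}|_{H(F_v)}$
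that belongs to the Bernstein component of $\tau_v^0$. This summand is
nonzero. Indeed, the Kirillov model of $\overline{\sigma_v}$ contains the
representation of $H(F_v)$ compactly induced from a generic character
\cite{GK}, and $\tau_v^0$ is a quotient of that representation.

\begin{lemma}\label{lem:period}
For every $W$ and every special $\varphi$,
$$
\int_{H(F)\backslash H(\A)}\bigl(U_W(h)-V_W(h)\bigr)
\overline{\varphi(h)}\,dh=0.
$$
\end{lemma}
\begin{proof}
Write $H(\A)=A\times H(\A)^1$, with $A\cong\R_{>0}$ central. The restriction
of $\overline\varphi$ to $H(F)\backslash H(\A)$ decreases rapidly, together
with its derivatives, in all directions including that of $A$. It is cuspidal
on $H$, because $S\ne\emptyset$ and $\tau_v^0$ is supercuspidal. Thus
$$
\overline{\varphi(ah)}=\sum_\phi c_\phi(a)\phi(h)
\qquad(a\in A,\ h\in H(\A)^1),
$$
where $\phi$ runs through an orthonormal system of cusp forms, each lying in
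some $\tau\in\cT$ that is trivial on $A$. The series converges in the space
of rapidly decreasing functions, and $U_W$ and $V_W$ have moderate growth. We
may therefore treat one term $c_\phi\phi$ at a time.

Define
\begin{gather*}
C(z)=\int\overline{\varphi(h)\phi(h)}\,|\det h|^{\frac12-z}\,dh,\\
I_U(z)=\int U_W(h)\phi(h)|\det h|^{z-\frac12}\,dh,\qquad
I_V(z)=\int V_W(h)\phi(h)|\det h|^{z-\frac12}\,dh,
\end{gather*}
all three integrals being over $H(F)\backslash H(\A)$. The first is the Mellin
transform of $c_\phi$, so it is entire and decreases rapidly in vertical
strips. For large $B$, the second converges absolutely when $\Re(z)\ge B$ and
the third when $\Re(z)\le-B$ \cite[\S6]{cps1}. By Mellin inversion, we must
show that
\begin{equation}\label{eq:shift}
\int_{\Re(z)=B}C(z)I_U(z)\,dz=\int_{\Re(z)=-B}C(z)I_V(z)\,dz.
\end{equation}

Each of the three integrals unfolds to a Rankin--Selberg integral for
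$\GL_n\times\GL_{n-1}$. By the local theory \cite{JPSS,jacquet}, each local
integral is an entire multiple of the local $L$-factor and satisfies the
local functional equation, and the archimedean ones are bounded at infinity
in vertical strips. Hence
\begin{align*}
I_U(z)&=e_1(z)\Lambda(z,\Pi\times\tau),\\
I_V(z)&=e_1(z)\epsilon(z,\Pi\times\tau)\Lambda(1-z,\wt\Pi\times\wt\tau),\\
C(z)&=e_2(z)\Lambda(1-z,\wt\sigma\times\wt\tau)
=e_3(z)\Lambda(z,\sigma\times\tau),
\end{align*}
where the $e_i$ are entire and grow at most exponentially in vertical strips.
The last equality is the functional equation for $\sigma\times\tau$. By (iii),
$CI_U$ and $CI_V$ extend to the same entire function, which has finite order
in the strip $|\Re(z)|\le B$. It decreases rapidly on both edges of the strip,
and so throughout the strip by the Phragm\'en--Lindel\"of principle. Cauchy's
theorem now gives \eqref{eq:shift}.
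\end{proof}

From now on $f_1$ denotes a $1$-section and $f_2$ a $\chi$-section, where
$\chi=\omega\omega_\sigma^{-1}$.

\begin{lemma}\label{lem:symmetry}
Let $\varphi$ be special. For each $v\in S$, let $J_v\subsetneq K_v$ be a
principal congruence subgroup that fixes $\varphi$. Suppose that $f_1(g,s)$
and $f_2(g,s)$ vanish unless $g_v\in P(F_v)J_v$ for all $v\in S$. Then for
$1<s\le2$,
\begin{equation}\label{eq:symmetry}
\int_{[G]}\cP(g,s;W,f_1)E(g^\iota,s;f_2)\overline{\varphi(g)}\,dg
=\int_{[G]}\cP(g,s;\wt W,f_2)E(g^\iota,s;f_1)\overline{\wt\varphi(g)}\,dg.
\end{equation}
\end{lemma}
\begin{proof}
Substitute $g^\iota$ for $g$ on the right. The difference of the two sides
becomes
$$
\int_{[G]}\ \sum_{\substack{\gamma\in P(F)\backslash G(F)\\
\delta\in P^\iota(F)\backslash G(F)}}
\bigl(U_W(\gamma g)-V_W(\delta g)\bigr)
f_1(\gamma g,s)f_2((\delta g)^\iota,s)\overline{\varphi(g)}\,dg,
$$
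which converges absolutely by \eqref{eq:cs}. Let $v\in S$. The Iwahori
factorization of $J_v$ shows that $J_v\subset P(F_v)P^\iota(F_v)$ and that
\begin{equation}\label{eq:iwahori}
P(F_v)J_v\cap P^\iota(F_v)J_v=Z(F_v)H(F_v)J_v.
\end{equation}
In a nonzero term we have $\gamma\delta^{-1}\in P(F_v)J_vP^\iota(F_v)$, so
$\gamma\delta^{-1}$ lies in the open cell $P(F)P^\iota(F)$. The pairs of
cosets with this property form a single $G(F)$-orbit, with stabilizer
$Z(F)H(F)$. Moreover, $f_1(g,s)f_2(g^\iota,s)$ is left $H(\A)$-invariant. The
difference therefore equals
$$
\int_{Z(\A)H(\A)\backslash G(\A)}f_1(g,s)f_2(g^\iota,s)
\int_{H(F)\backslash H(\A)}\bigl(U_W(hg)-V_W(hg)\bigr)
\overline{\varphi(hg)}\,dh\,dg.
$$
By \eqref{eq:iwahori}, each coset that contributes has a representative $g$
with $g_v\in J_v$ for all $v\in S$. Then $g\varphi$ is special, and the inner
integral vanishes by Lemma~\ref{lem:period} applied to $gW$ and $g\varphi$.
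\end{proof}

\section{Proof of Theorem~\ref{thm1}}
If $\Pi_v\cong\sigma_v$ for almost all $v$ then we may take $\pi=\sigma$.
Otherwise, fix a finite place $v_1\notin S$ with
$\Pi_{v_1}\not\cong\sigma_{v_1}$. Let $T$ be a finite set containing $S$,
$v_1$, the archimedean places, and every place at which $\Pi$, $\sigma$ or
$\psi$ is ramified.

We choose factorizable $K$-finite data $W$, $\varphi$, $f_1$, $f_2$, with
$f_1$ and $f_2$ flat, and with the normalized spherical vectors at all places
outside $T$. Write $W_\varphi=\prod_vW_v'$. By \eqref{eq:unfold} for $\wt\Pi$
and the unramified computation,
\begin{equation}\label{eq:B}
B(s):=\langle\cP(\cdot,s;\wt W,f_2),\wt\varphi\rangle
=\frac{L^T(s,\wt\Pi\times\sigma)}{L^T(ns,\chi^{-1})}\prod_{v\in T}I_v(s),
\end{equation}
where
$$
I_v(s)=\int_{Z(F_v)N(F_v)\backslash G(F_v)}
\wt W_v(g)\overline{\wt{W_v'}(g)}f_{2,v}(g,s)\,dg.
$$
These integrals converge and are continuous for $s\ge1$, and at $s=1$ they
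define nonzero $G(F_v)$-invariant trilinear forms \cite{JS}. We arrange that
$I_v(1)\ne0$ for each $v\in T$, subject to the following further conditions.

Let $v\in S$. We first take $\varphi_v\ne0$ as in the definition of a special
vector. The restriction of $\wt{W_v'}$ to $H(F_v)$ is nonzero
\cite{JS-whittaker}, and the restriction of $\wt W_v$ can be any smooth
Whittaker function with compact support modulo $(N\cap H)(F_v)$ \cite{GK}. So
we can choose $W_v$ with
$$
\int_{(N\cap H)(F_v)\backslash H(F_v)}
\wt W_v(h)\overline{\wt{W_v'}(h)}\,dh\ne0.
$$
Next we take a principal congruence subgroup $J_v\subsetneq K_v$ that fixes
$W_v$ and $\varphi_v$. We let $f_{1,v}$ and $f_{2,v}$ be supported on
$P(F_v)J_v$ and equal to $1$ on $J_v$. Then $I_v(1)$ is a positive multiple
of the last integral.

At $v=v_1$, if $\chi=1$, we require that $\int_{K_v}f_{2,v}(k,1)\,dk=0$. This
is compatible with $I_v(1)\ne0$. For if not, the trilinear form would factor
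through this invariant functional on the sections, and would yield a nonzero
invariant pairing between $\wt\Pi_v$ and $\sigma_v$, contrary to the choice of
$v_1$. Finally, for $v\notin S$ we take $f_{1,v}=f_v^\circ$. With these
choices,
$$
r(f_1)>0\quad\text{and}\quad r(f_2)=0.
$$

Now multiply \eqref{eq:symmetry} by $s-1$, insert \eqref{eq:laurent} on both
sides and apply $\Lim$. Writing
$$
\Psi_2(g)=\overline{E^*(g^\iota,1;f_2)}\,\varphi(g)\quad\text{and}\quad
\Psi_1(g)=\overline{E^*(g^\iota,1;f_1)}\,\wt\varphi(g),
$$
we obtain from \eqref{eq:R} that
\begin{equation}\label{eq:main}
\langle R(W,f_1),\Psi_2\rangle
=r(f_1)\Lim\,\langle\cP(\cdot,s;\wt W,f_2),\wt\varphi\rangle
+\langle R(\wt W,f_2),\Psi_1\rangle.
\end{equation}
The limit in the middle is finite because the other two terms are. Thus
$\beta=\Lim B(s)$ is finite, and it is nonzero by \eqref{eq:ultra} and
\eqref{eq:B}. In particular, $\sigma$ does not satisfy \eqref{eq:pretend}. So
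the representation $\pi$ of Lemma~\ref{lem:residue}, if it exists, is
different from $\sigma$.

The identity \eqref{eq:main} continues to hold when $W$, $f_1$ and $f_2$ are
translated independently at places outside $T$, with $\Psi_1$ and $\Psi_2$
changed accordingly. Indeed, this affects neither the hypotheses of
Lemma~\ref{lem:symmetry} nor the values of $r(f_1)$ and $r(f_2)$. We use this
freedom to remove the last term.

Choose a place $v_2\notin T$. If $\pi$ exists then, by strong multiplicity
one, we may assume that $\pi_{v_2}$ is unramified and not isomorphic to
$\sigma_{v_2}$. Since $\wt\sigma_{v_2}$ is generic, there is a spherical Hecke
operator $D$ at $v_2$ that is a multiple of $\Delta_{v_2}$, has eigenvalue $1$
on $\wt\sigma_{v_2}$, and has eigenvalue $0$ on $\wt\pi_{v_2}$ if $\pi$
exists. Fix a further place $v_3\notin T\cup\{v_2\}$.

Let $v$ be any place outside $T\cup\{v_2,v_3\}$, and let $h$ be a spherical
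Hecke operator at $v$. In \eqref{eq:main}, translate the pair $(\wt W,f_2)$ by
$x\in G(F_{v_2})$ and the pair $(W,f_1)$ by $y\in G(F_{v_3})\times G(F_v)$.
In other words, replace $(W,f_1,f_2)$ by $(x^\iota yW,\,yf_1,\,xf_2)$. Then
integrate over $x$ against $D$ and over $y$ against $\Delta_{v_3}h$. Both
integrals are finite sums, and we consider the three terms in turn.

For fixed $y$, the last term becomes an inner product with
$DR(\wt{yW},f_2)$. This function vanishes, by Lemma~\ref{lem:residue} for
$\wt\Pi$ and the choice of $D$.

In the middle term we have $r(yf_1)=r(f_1)$, so the sum over $y$ acts on $W$
alone. It multiplies $W$ by $\delta\,h(\Pi_v)$, where $h(\Pi_v)$ is the
eigenvalue of $h$ on $\Pi_v$ and $\delta\ne0$ is the eigenvalue of
$\Delta_{v_3}$ on $\Pi_{v_3}$. The sum over $x$ applies $D$ to
$\cP(\cdot,s;\wt W,f_2)$, which does not change its inner product with
$\wt\varphi$. So the middle term becomes $r(f_1)\beta\delta\,h(\Pi_v)$.

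The left-hand side becomes a finite sum $\sum_i\langle hR_i,\Phi_i\rangle$,
where
$$
R_i=\Delta_{v_3}R(x_i^\iota W,f_1)
$$
and neither the elements $x_i\in G(F_{v_2})$ nor the functions $\Phi_i$ depend
on $h$. We conclude that
\begin{equation}\label{eq:final}
\sum_i\langle hR_i,\Phi_i\rangle=r(f_1)\beta\delta\,h(\Pi_v).
\end{equation}

Taking $h$ to be the identity, we see that some $R_i$ is nonzero. By
Lemma~\ref{lem:residue}, the cuspidal representation $\pi$ therefore exists
and contains every $R_i$. The $R_i$ are $K_v$-invariant, so $\pi_v$ is
unramified and $hR_i=h(\pi_v)R_i$. Comparing \eqref{eq:final} for general $h$
with the case of the identity gives $h(\pi_v)=h(\Pi_v)$. Since $h$ was
arbitrary, $\pi_v\cong\Pi_v$ for every $v\notin T\cup\{v_2,v_3\}$, which is
the assertion of the theorem. \qed

\end{document}
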